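# Structural Reconstruction from X-Ray Spectra at the Optimal Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately ensemble-mean interatomic distances can be reconstructed from an ensemble-mean X-ray spectrum. The sample is a mixture of structural motifs, each spread over a small range $\sigma$ in $k\ge2$ coordinates, and the spectrum has error $\delta$. For $L\ge(k+1)/2$ lines per motif that depend generically on structure, the smallest worst-case error of any method is of order $\sigma^q+\delta$. Here $q$ is the least $n$ with $\binom{n+k}{k}>L(n+1)$, so that $q=2L-1$ for two coordinates. A fit of the motif centres followed by one linear least-squares step attains this order. The single-structure fit introduced for amorphous GeO$_2$ by Vladyka, Sahle and Niskanen has an error of order $\sigma^2$ even with a perfect emulator. Their eight spectral moments and one intensity ratio generically allow order $\sigma^4$, and no better. All structural moments below order $q$ are recoverable, but no finite number of lines determines every distribution. The results are analytical, and no simulations are reported.

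## I. Introduction

A core-level spectrum of a glass or a liquid is an average over many inequivalent sites. Machine-learned emulators predict the spectrum of one site at little cost, and emulator-based component analysis (ECA) finds the few structural coordinates that govern it [1,2]. The remaining task is to pass from the averaged spectrum to the averaged structure.

Compressed amorphous GeO$_2$ is a natural test, because its Ge K$\beta''$ and K$\beta_2$ emission follows the change from fourfold to sixfold coordination [3,4]. Vladyka, Sahle and Niskanen [4] fitted two ECA scores to eight moments of the mean spectrum and read the distances from the fitted Coulomb matrix. They obtained a mean absolute error of 0.091 Å, or 0.051 Å with partial least squares, and noted that this agreement is not mathematically guaranteed. Their fit represents the whole ensemble by one structure, although distinct sites may coexist in the transition [5].

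Later work has addressed ensembles directly. Generative models produce amorphous structures that match a spectrum [6], and a rank criterion decides when the populations of finitely many fixed conformers are identifiable [7]. Closest to our problem, Moctader, Eronen and Niskanen [8] sample the distribution of the ECA scores by reverse Monte Carlo. They reconstruct one-dimensional distributions well, but report notable deviations in two dimensions for the water molecule. To our knowledge, neither an error bound nor the best attainable accuracy is known for continuous ensembles in this setting.

In this work we obtain both, up to constant factors. We first find the bias of the single-structure fit. Next, we give a reconstruction of higher order and construct ensembles with identical spectra that limit every method. Last, we show that the two bounds meet and compute their common exponent.

Several ingredients are known. Expansion of an averaged signal in moments is used in EXAFS [9], in local mixture models [10] and for cosmological foregrounds [11]. Relations among parameter derivatives are known to obstruct the identification of mixtures [12,13]. The new results are the exact exponent, the matching bounds, and the rank calculation for two coordinates. For three or more coordinates we reduce that calculation to a theorem of Hartshorne and Hirschowitz [14].

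## II. Methods

### A. Structures and ensembles

Each emitting site belongs to one of $M$ motifs, such as four-, five- and sixfold coordinated Ge. It has coordinates $t\in\mathbb R^k$, which may be ECA scores or internal coordinates. For motif $m$ they range over a closed ball centred at a reference point $c_m^0$.

An *observable* $g=(g_1,\dots,g_M)$ is a family of smooth functions on these balls. The distances obtained from ECA scores in Ref. [4] are observables. So is the indicator of a motif, whose mean is the population of that motif.

An ensemble $\rho$ consists of populations $\pi_m$ and probability distributions $\rho_m$, and

$$\langle g\rangle_\rho=\sum_m\pi_m\int g_m\,d\rho_m .$$

Fix $0<\pi_0<1/M$ and a radius $r>0$. The class $\mathcal P_\sigma$ contains all ensembles in which $\pi_m\ge\pi_0$ and each $\rho_m$ is supported within distance $\sigma$ of an unknown centre $c_m$, with $|c_m-c_m^0|\le r$. The radius $r$ does not shrink with $\sigma$. Nothing is assumed about the shape of $\rho_m$.

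### B. Spectral models

The site spectrum $S_m(t)$ is a known smooth function with values in a Hilbert space. We use two models.

In the *channel model*, $S_m(t)\in\mathbb R^d$ lists $d$ integrals of the spectrum against fixed weights. The eight moments of Ref. [4], together with the two peak areas, are equivalent to the $d=10$ integrals of $1,E,\dots,E^4$ over the two peak windows.

In the *line model*,

$$S_m(E;t)=\sum_{\ell=1}^{L}a_{m\ell}(t)\,\Lambda\big(E-\epsilon_{m\ell}(t)\big).\tag{1}$$

The intensities $a_{m\ell}>0$ and energies $\epsilon_{m\ell}$ are smooth, and $\Lambda$ is a fixed Lorentzian, Gaussian or Voigt profile. The norm is the $L^2$ norm on a bounded energy window. The lines may overlap.

A property holds for *generic* models if it holds whenever the Taylor coefficients of the model at $c^0$, up to a fixed degree, avoid the zero set of some nonzero polynomial. The exceptional coefficients then form a closed set of measure zero.

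The measured spectrum is

$$I=\kappa\big(\langle S\rangle_\rho+\xi\big),\qquad\|\xi\|\le\delta,\tag{2}$$

with an unknown scale $\kappa>0$. The term $\xi$ contains the noise and the ensemble mean of the emulator error. The best possible accuracy is

$$\mathcal E(\sigma,\delta)=\inf_{\hat g}\ \sup_{\rho\in\mathcal P_\sigma,\ \kappa,\ \xi}\big|\hat g(I)-\langle g\rangle_\rho\big|,\tag{3}$$

where the infimum runs over all functions of the spectrum.

### C. Algorithms

The *single-structure fit* of Ref. [4] uses a smooth, scale-invariant descriptor $\Phi$, the standardized spectral moments. It finds the point $\hat t$ that minimizes $|\Phi(S(t))-\Phi(I)|^2$ and returns $g(\hat t)$.

For our reconstruction, let $T_n[f](c)$ be the list of Taylor coefficients $\partial^\alpha f_m(c_m)/\alpha!$ for all motifs $m$ and all multi-indices with $|\alpha|\le n$. It has $MN_n$ entries, where $N_n=\binom{n+k}{k}$. Define the linear map

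$$J_n(c)\,b=b\cdot T_n[S](c)=\sum_{m,\,|\alpha|\le n}b_{m\alpha}\frac{\partial^\alpha S_m(c_m)}{\alpha!}.\tag{4}$$

The *reconstruction of degree $n$* has three steps.

1. Minimize $\|I-\sum_m\nu_mS_m(c_m)\|$ over $\nu_m\ge0$ and $|c_m-c_m^0|\le r$. Call the fitted centres $\hat c$.
2. Find $\hat\mu$ by linear least squares from $J_n(\hat c)\hat\mu\approx I$.
3. Return $\hat g=\hat\mu\cdot T_n[g](\hat c)\big/\sum_m\hat\mu_{m0}$.

The steps require derivatives of the emulator, but not the values of $\sigma$, $\delta$ or $\kappa$. The same $\hat\mu$ serves for all observables.

## III. Results

Throughout, $\sigma$ and $\delta$ are sufficiently small, and the positive constants $C$ and $C'$ do not depend on them. All proofs are in the Supporting Information.

We begin with the single-structure fit in its most favourable case: one motif, no noise and a perfect emulator. Let $F$ be the Jacobian of $\Phi\circ S$ at $c$, assumed injective, and let the fit be confined to a small neighbourhood of $c$. For the ensemble with equal weights at $c\pm\sigma u$, $|u|=1$, the error is

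$$g(\hat t)-\langle g\rangle_\rho=\frac{\sigma^2}{2}\Big[\nabla g\cdot F^{+}\Phi'\,\partial_u^2S-\partial_u^2g\Big]+O(\sigma^4).\tag{5}$$

Here $F^+$ is the pseudoinverse and $\Phi'$ is the derivative of $\Phi$ at $S(c)$. If $\nabla g\ne0$, the bracket vanishes only by a coincidence that an arbitrarily small change of the model removes. The method is therefore of second order.

For mixtures its error need not vanish with $\sigma$ at all. Take one Gaussian line with energy linear in $t$ and intensity $e^{-t/\lambda}$, and two equally populated sharp motifs at $t=\pm\Delta$. The fit matches the centroid and returns $-\Delta\tanh(\Delta/\lambda)$, while the true mean is zero.

The order that can be reached is decided by the maps $J_n$. Put $G=g-M^{-1}\sum_mg_m(c_m^0)$. We call $g$ *nontrivial* if $T_1[G](c^0)\ne0$. This includes every distance with a nonzero gradient and, for $M\ge2$, every population.

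**Theorem 1.** *Let $S$ be any smooth spectral model and let $q\ge2$.*

*(a) If $J_{q-1}(c^0)$ is injective, there is an $r>0$ such that the reconstruction of degree $q-1$ has error at most $C(\sigma^q+\delta)$ for all $\rho\in\mathcal P_\sigma$.*

*(b) If $J_q(c)$ has constant rank near $c^0$, and $b\cdot T_q[G](c^0)\ne0$ for some $b\in\ker J_q(c^0)$, then $\mathcal E(\sigma,0)\ge C'\sigma^q$.*

*(c) If $g$ is nontrivial, then $\mathcal E(0,\delta)\ge C'\delta$.*

Part (a) also holds if the support condition is relaxed to $\int|t-c_m|^qd\rho_m\le\sigma^q$, which admits thermal tails. Our main result evaluates the ranks in Theorem 1.

**Theorem 2.** *Let $g$ be nontrivial and let $r$ be sufficiently small.*

*(a) In the line model let $k\ge2$ and $2L\ge k+1$, let $M$ be arbitrary, and put*

$$q=\min\Big\{n:\ \tbinom{n+k}{k}>L(n+1)\Big\}.\tag{6}$$

*For generic models,*

$$C'(\sigma^q+\delta)\le\mathcal E(\sigma,\delta)\le C(\sigma^q+\delta),\tag{7}$$

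*and the reconstruction of degree $q-1$ attains the upper bound.*

*(b) In the channel model with $d\ge M(k+1)$, the same holds with $q=\min\{n:M\binom{n+k}{k}>d\}$.*

*(c) Exceptional line models cannot improve on (6) for all observables. For every line model and an open dense set of reference points, some polynomial observable has $\mathcal E(\sigma,0)\ge C'\sigma^q$.*

Table I lists the exponent (6). It does not depend on the number of motifs. The populations of coexisting coordination states are thus obtained at the same order as the mean distances.

**Table I.** The optimal exponent $q$ for $k$ coordinates and $L$ lines per motif. The dash marks a case with $2L<k+1$.

| | $L=2$ | $L=3$ | $L=4$ | $L=5$ | $L=6$ | $L=10$ |
|---|---|---|---|---|---|---|
| $k=2$ | 3 | 5 | 7 | 9 | 11 | 19 |
| $k=3$ | 2 | 2 | 3 | 4 | 4 | 6 |
| $k=4$ | – | 2 | 2 | 3 | 3 | 4 |

The setting of Ref. [4] corresponds to $M=1$, $k=2$ and $d=10$, with peaks whose shapes vary from site to site. Part (b) gives $q=4$. The error of order $\sigma^2$ in Eq. (5) is reduced to $\sigma^4$, and no processing of the ten integrals does better. The only input added to the eight moments is the ratio of the two peak areas.

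If the two peaks are instead lines of fixed shape, then $q=3$, and the rank condition can be written explicitly. Suppose that the two energies are distinct and have independent gradients, so that they can serve as coordinates. Then $J_2$ is injective exactly when

$$\frac{\partial^2}{\partial\epsilon_1\,\partial\epsilon_2}\ln\frac{a_2}{a_1}\ne0 .\tag{8}$$

In that case the intensity ratio reveals the covariance of the two energies.

Condition (8) holds throughout the simplest model of K$\beta''$ and K$\beta_2$ emission. Let a Ge $p$ level couple to an O $2s$ and an O $2p$ level, with two positive couplings as the structural coordinates. Of the eigenvalues $\epsilon_1<\epsilon_2<\epsilon_3$, the lower two are occupied and emit in proportion to their Ge weight. The left side of Eq. (8) is then

$$\frac{2}{(\epsilon_3-\epsilon_2)^2}-\frac{2}{(\epsilon_3-\epsilon_1)^2}>0 .\tag{9}$$

Third order is therefore attained near every structure of this model, with no genericity assumption.

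We turn last to the distribution itself, which is the target of reverse Monte Carlo [8].

**Corollary 1.** *For the generic models of Theorem 2, every moment of order $j<q$ of each $\rho_m$ is recovered with error $O(\sigma^q+\delta)$. For $\delta\ll\sigma^j$ this is small on the scale $\sigma^j$ of the central moments. At least one moment of order $q$ has a worst-case error of order $\sigma^q$ even for $\delta=0$. Any two ensembles in $\mathcal P_\sigma$ that satisfy Eq. (2) for the same spectrum agree on $\langle g\rangle$ to $O(\sigma^q+\delta)$.*

**Corollary 2.** *Let $k\ge2$. For every line model and every ball of structures, there are two probability densities on that ball that are nowhere both positive and have exactly the same mean spectrum, including its absolute intensity.*

## IV. Discussion

The exponent (6) has a simple reading. Up to degree $n$, an ensemble has $\binom{n+k}{k}$ moments, while each line supplies $n+1$ intensity-weighted moments of its energy. The substance of Theorem 2 is that these numbers are generically as independent as the count allows.

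This independence can fail. If the intensities are constant and the energies linear, the lines give ordinary projections of the distribution, as in the problem of Cramér and Wold [15]. In the plane, $L$ such projections determine all moments only up to order $L-1$, which gives $q=L$. Generic structure dependence raises the exponent to $2L-1$. Intensity variation, which biases a fit to peak centroids, is thus a source of additional information.

Reference [8] finds satisfactory reconstruction when the latent variables are relevant and their responses are distinct and monotonic. Corollary 2 shows that no such conditions guarantee uniqueness for a line spectrum with $k\ge2$. For instance, take two separated peaks of fixed height that shift with $t_1$ and $t_2$. Equal mixtures at $\pm\sigma(1,1)$ and at $\pm\sigma(1,-1)$ then give the same spectrum. Corollary 1 identifies the features of a sampled distribution that can be trusted when the sampling is restricted to $\mathcal P_\sigma$. The qualitative obstruction in Corollary 2 is closely related to classical results on linear superpositions [16] and to Ref. [13].

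The case $k=1$ is different. If the line energies are distinct and each motif has a line of nonzero slope, then $J_n$ is injective for every $n$, and Theorem 1(a) applies at every order. This is consistent with the good one-dimensional results of Ref. [8].

Our results have limits. Equation (7) describes narrow motifs and small errors. Its constant grows as $J_{q-1}$ approaches singularity, for example when lines merge within the lifetime width, so a lower degree may be preferable at a given noise level. The explicit bound (S1) holds for broad ensembles too, but it need not be small for them. Highly symmetric motifs may be nongeneric, and their ranks must then be tested directly.

Finally, discarded coordinates contribute to $\delta$, and any part of a distance that depends on them adds a separate error. Two ECA components covered 83% of the spectral variance in Ref. [4], so these contributions may be substantial there. We have not analysed those data and make no claim about how much of the reported 0.091 Å the reconstruction would remove.

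## V. Conclusions

For a generic spectrum with $L$ lines per motif, ensemble-mean distances and motif populations can be reconstructed with an error of order $\sigma^q+\delta$, with $q$ given by Eq. (6). No method has a better worst-case order. One linear step after a fit of the motif centres reaches this limit.

For the two-component description used for GeO$_2$, the order rises from two to four with generic peak shapes, and to three with two lines of fixed shape. In two or more dimensions the recoverable information includes all moments below order $q$, but not the full distribution.

---

# Supporting Information

## Error of the single-structure fit

Write $f=\Phi\circ S$. The symmetric two-point ensemble has

$$\langle S\rangle_\rho=S(c)+\tfrac12\sigma^2\partial_u^2S+O(\sigma^4),$$

and the same expansion holds for $g$. Hence $\Phi(I)-f(c)=\tfrac12\sigma^2\Phi'\partial_u^2S+O(\sigma^4)$.

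The residual at $\hat t$ is no larger than that at $c$, and $F$ is injective, so $\hat t-c=O(\sigma^2)$. The normal equations then give

$$\hat t-c=F^+\big(\Phi(I)-f(c)\big)+O(\sigma^4).$$

Expanding $g(\hat t)$ yields Eq. (5).

Now replace $S(t)$ by $S(t+Q(t-c))$, where $Q$ is a vector of quadratic forms. This leaves $F$ unchanged and adds $2S'Q(u)$ to $\partial_u^2S$. Since $F^+\Phi'S'=F^+F$ is the identity, the bracket in Eq. (5) changes by $2\nabla g\cdot Q(u)$. If $\nabla g\neq0$, an arbitrarily small $Q$ therefore makes it nonzero.

## Error of the reconstruction

This section proves Theorem 1(a). The output does not depend on $\kappa$, so we set $\kappa=1$. Let $n=q-1$.

**The fitted centres.** The map $J_1(c^0)$ is a restriction of $J_n(c^0)$ and is therefore injective. Let $s_1>0$ be its smallest singular value. For admissible centres $c,c'$ and any weights $\nu_m$,

$$\sum_m\big[\pi_mS_m(c_m)-\nu_mS_m(c_m')\big]=\sum_m\big[(\pi_m-\nu_m)S_m(c_m')+\overline{S_m'}\,\pi_m(c_m-c_m')\big],$$

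where $\overline{S_m'}$ is the derivative averaged over the segment from $c_m'$ to $c_m$.

The right side is a linear map applied to the vector with entries $\pi_m-\nu_m$ and $\pi_m(c_m-c_m')$. This map differs from $J_1(c^0)$ by $O(r)$. For small $r$, the norm of the left side is therefore at least $\tfrac12s_1\pi_0\max_m|c_m-c_m'|$. The same estimate shows that the residual in step 1 grows without bound with $|\nu|$, so a minimizer exists.

The true populations and centres leave a residual of at most $C\sigma+\delta$, and the minimizer does no worse. The triangle inequality gives

$$\max_m|\hat c_m-c_m|\le C(\sigma+\delta).$$

**The linear step.** Let $s$ be the smallest singular value of $J_n(\hat c)$, and put

$$\mu_{m\alpha}=\pi_m\int(t-\hat c_m)^\alpha d\rho_m,\qquad\Omega=\sum_m\pi_m\int|t-\hat c_m|^qd\rho_m .$$

Let $B_S|t-\hat c_m|^q$ and $B_g|t-\hat c_m|^q$ bound the Taylor remainders of $S$ and $g$. Then $\|I-J_n(\hat c)\mu\|\le B_S\Omega+\delta$, so

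$$|\hat\mu-\mu|\le\eta:=(B_S\Omega+\delta)/s .$$

Set $\tilde g=g-\langle g\rangle_\rho$. Its mean vanishes, which gives $|\mu\cdot T_n[\tilde g](\hat c)|\le B_g\Omega$. Moreover,

$$\hat g-\langle g\rangle_\rho=\frac{\hat\mu\cdot T_n[\tilde g](\hat c)}{\sum_m\hat\mu_{m0}},\qquad\sum_m\mu_{m0}=1 .$$

Whenever $\sqrt M\eta<1$, it follows that

$$\big|\hat g-\langle g\rangle_\rho\big|\le\frac{B_g\Omega+\eta\,\big|T_n[\tilde g](\hat c)\big|}{1-\sqrt M\,\eta}.\tag{S1}$$

This inequality holds for any ensemble and any expansion points with $s>0$.

For small $r$, the value $s$ is bounded away from zero. Minkowski's inequality and the bound on the centres give $\Omega\le C(\sigma+\delta)^q$. Equation (S1) then proves part (a). Only the bound on the $q$th moment of $\rho_m$ was used. ∎

## Ensembles with identical spectra

This section proves Theorem 1(b) and (c). We use the standard two-point argument [17]. If two admissible ensembles can produce the same data, every method errs on one of them by at least half the difference of their means.

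**Part (b).** Because the rank is constant, the orthogonal projector onto $\ker J_q(c)$ is smooth in $c$. Applying it to $b$ gives a smooth family $b(c)\in\ker J_q(c)$ with $b(c^0)=b$.

Let $\chi$ be a smooth probability density supported in the unit ball, and put $\chi_\sigma(c)=\prod_m\sigma^{-k}\chi((c_m-c_m^0)/\sigma)$. Define

$$\omega(f)=\int\chi_\sigma(c)\;b(c)\cdot T_q[f](c)\,dc .\tag{S2}$$

Integration by parts shows that $\omega$ is integration against a smooth signed density on each motif, supported within $\sigma$ of $c_m^0$. Each of the at most $q$ derivatives costs a factor $O(1/\sigma)$, so the total variation of $\omega$ is at most $C\sigma^{-q}$.

From Eq. (S2) we have $\omega(S)=0$ exactly and $|\omega(1)|\le C$. As $\sigma\to0$, we also have $\omega(G)\to b\cdot T_q[G](c^0)\ne0$.

Split $\omega=\omega_+-\omega_-$ into its positive and negative parts. Let $\rho^0$ put mass $1/M$ at each $c_m^0$. For a small constant $\theta>0$, define

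$$\rho_\pm=\frac{\rho^0+\theta\sigma^q\omega_\pm}{Z_\pm},\qquad Z_\pm=1+\theta\sigma^q\omega_\pm(1)\in[1,1+C\theta].$$

Both ensembles lie in $\mathcal P_\sigma$ when $\theta$ is small. With $\kappa=Z_\pm$ and $\xi=0$ they give the same spectrum $I$. Their means satisfy

$$\langle g\rangle_{\rho_+}-\langle g\rangle_{\rho_-}=\frac{\theta\sigma^q}{Z_+}\Big[\omega(G)-\langle G\rangle_{\rho_-}\,\omega(1)\Big].$$

Since $\langle G\rangle_{\rho^0}=0$, we have $|\langle G\rangle_{\rho_-}|\le C\theta$. For small fixed $\theta$ the bracket stays away from zero as $\sigma\to0$, which proves (b).

**Part (c).** If some $\nabla g_m(c_m^0)$ is nonzero, move that point of $\rho^0$ by $\theta\delta$ along the gradient. Otherwise some $G_m(c_m^0)$ is nonzero, and we add mass $\theta\delta$ there and renormalize. For small $\theta$, either change moves the spectrum by at most $\delta$ and the mean by at least $C'\delta$. ∎

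## Derivatives of a line spectrum

Consider one motif with centre $c$, and write $e_\ell=\epsilon_\ell(c)$. Let $W_n\subset\mathbb R^{N_n}$ be the span of the Taylor polynomials of degree $n$ of the functions

$$a_\ell\,(\epsilon_\ell-e_\ell)^j,\qquad1\le\ell\le L,\quad0\le j\le n .\tag{S3}$$

**Lemma 1.** *In the line model, $\operatorname{rank}J_n\le ML(n+1)$. If the $ML$ energies $e_{m\ell}$ are distinct, then $\ker J_n$ is the direct sum over the motifs of the spaces $W_n^\perp$.*

*Proof.* Taylor expansion of $\Lambda$ gives

$$J_nb=\sum_{m,\ell}\sum_{j=0}^n\frac{(-1)^j}{j!}\Big(b_m\cdot T_n\big[a_{m\ell}(\epsilon_{m\ell}-e_{m\ell})^j\big]\Big)\,\Lambda^{(j)}(E-e_{m\ell}).$$

This proves the rank bound. It remains to show that the functions $\Lambda^{(j)}(E-e_{m\ell})$ are linearly independent on the energy window.

They are real analytic, so a relation on the window holds for all real $E$. Its Fourier transform reads

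$$\hat\Lambda(x)\sum_{m,\ell}p_{m\ell}(x)\,e^{-ie_{m\ell}x}=0$$

with polynomials $p_{m\ell}$. The factor $\hat\Lambda$ has no zeros for the three profiles, and exponentials with distinct frequencies are independent over the polynomials. Hence every $p_{m\ell}$ vanishes. ∎

## Dimension of the space $W_n$

**Lemma 2.** *For $k\ge2$, $L\ge1$ and $n\ge0$, generic models have $\dim W_n=\min\{N_n,L(n+1)\}$.*

*Proof.* The dimension cannot be larger. The minors of the matrix formed by the vectors (S3) are polynomials in the Taylor coefficients of the model. It therefore suffices to give one example with the stated dimension.

Take $c=0$ and subtract the constants $e_\ell$ from the energies. Identify $b$ with the polynomial $P(z)=\sum_\alpha b_\alpha z^\alpha/\alpha!$, so that $b\cdot T_n[f]=P(\partial)f(0)$. Expansion in powers of $s$ shows that $b\in W_n^\perp$ exactly when

$$P(\partial)\big(a_\ell e^{s\epsilon_\ell}\big)(0)=0\quad\text{for all }s\text{ and }\ell .\tag{S4}$$

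**Three or more coordinates.** Choose $a_\ell=e^{u_\ell\cdot t}$ and $\epsilon_\ell=v_\ell\cdot t$. Condition (S4) becomes $P(u_\ell+sv_\ell)=0$. Thus $W_n^\perp$ consists of the polynomials of degree at most $n$ that vanish on $L$ affine lines.

We use the Hartshorne–Hirschowitz theorem [14]: *for $k\ge3$, the homogeneous polynomials of degree $n$ that vanish on $L$ general lines in complex projective $k$-space form a space of dimension $\max\{0,N_n-L(n+1)\}$.*

After dehomogenization, this gives the required rank for general complex $u_\ell,v_\ell$. The corresponding minor is a nonzero polynomial in these vectors, so it is also nonzero for some real choice.

**Two coordinates.** The preceding example fails here, because any $L$ lines in the plane lie on a curve of degree $L$. We choose instead

$$a_\ell=e^{\lambda_\ell t_2^2/2},\qquad\epsilon_\ell=t_1+\lambda_\ell t_2,\qquad\lambda_\ell=(\ell-1)\tau,$$

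with $\tau>0$. First let $n=2L-2$, for which $N_n=L(n+1)$.

Write $P=\sum p_{ij}z_1^iz_2^j$. Completing the square gives

$$a_\ell e^{s\epsilon_\ell}=e^{st_1}\,e^{\lambda_\ell(t_2+s)^2/2}\,e^{-\lambda_\ell s^2/2}.$$

Condition (S4) therefore says that the ordinary differential operator

$$D=\sum_{i+j\le2L-2}p_{ij}\,s^i\frac{d^j}{ds^j}$$

annihilates $e^{\lambda_\ell s^2/2}$ for every $\ell$.

Suppose that a nonzero operator $D_\tau$ of this form exists for every $\tau>0$, and normalize its coefficient vector to unit length. By linearity, $D_\tau$ annihilates

$$(2/\tau)^h\big(e^{\tau s^2/2}-1\big)^h,\qquad h=0,\dots,L-1 .$$

As $\tau\to0$, these functions converge to $s^{2h}$, locally uniformly with all derivatives. A subsequence of the operators $D_\tau$ converges to a nonzero operator $D$ of the same form, and

$$D\,s^{2h}=0,\qquad h=0,\dots,L-1 .\tag{S5}$$

We show that this is impossible. Grouping the terms of $D$ by $w=i-j$ gives

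$$D\,s^\nu=\sum_wf_w(\nu)\,s^{\nu+w},\qquad f_w(\nu)=\sum_jp_{j+w,\,j}\;\nu(\nu-1)\cdots(\nu-j+1).$$

By Eq. (S5), each polynomial $f_w$ vanishes at the $L$ even integers $0,2,\dots,2L-2$. The constraint $2j+w\le2L-2$ bounds its degree.

- If $w\ge0$, the degree is at most $L-1$. Hence $f_w=0$.
- If $w<0$, the degree is at most $L-1+\lfloor|w|/2\rfloor$. Only terms with $j\ge|w|$ occur, so $f_w$ also vanishes at $0,1,\dots,|w|-1$. These points include $\lfloor|w|/2\rfloor$ odd integers. Thus $f_w$ has more distinct zeros than its degree allows, and again $f_w=0$.

The falling factorials are linearly independent, so all $p_{ij}$ vanish. This contradicts $D\ne0$. For some $\tau$, therefore, $W_{2L-2}$ is the whole space, and the vectors (S3) form a basis of it. We fix this $\tau$.

For $n<2L-2$, truncation shows that $W_n$ is the whole space.

For $n>2L-2$, suppose that $\sum_{\ell,j}\beta_{\ell j}a_\ell\epsilon_\ell^j$ vanishes through degree $n$. The basis property gives $\beta_{\ell j}=0$ for $j\le2L-2$. If $j$ is the lowest remaining index with a nonzero coefficient, the terms of degree $j$ give

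$$\sum_\ell\beta_{\ell j}(t_1+\lambda_\ell t_2)^j=0 .$$

The $\lambda_\ell$ are distinct and $j\ge L-1$, so the Vandermonde determinant forces all these coefficients to vanish. This is a contradiction, and the $L(n+1)$ vectors are independent. ∎

## Proof of Theorem 2

**Part (a).** The assumption $2L\ge k+1$ gives $q\ge2$. Generically the $ML$ energies are distinct. By Lemma 2, we also have generically, in every motif,

$$\dim W_{q-1}=N_{q-1},\qquad\dim W_q=L(q+1)<N_q .$$

By Lemma 1, $J_{q-1}(c^0)$ is then injective, and $J_q(c^0)$ has the largest possible rank, $ML(q+1)$. This rank persists near $c^0$.

It remains to find the vector $b$ required in Theorem 1(b). Choose a motif $m$ with $T_1[G_m]\ne0$. It suffices to show that generically the vectors (S3) with $n=q$, together with $T_q[G_m]$, are independent. Then $T_q[G_m]\notin W_q$, and some $b\in W_q^\perp$ has a nonzero product with it.

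Independence is again the nonvanishing of a minor, so one example is enough. Start from a model with $\dim W_q=L(q+1)$, and identify functions with their Taylor polynomials of degree $q$.

- Suppose that $G_m(c_m^0)\ne0$. The polynomials that are nonzero at $c_m^0$ span the whole space, so one of them, $f$, lies outside $W_q$. We may choose its sign to match that of $G_m(c_m^0)$. Multiply every $a_\ell$ by $G_m/f$. This acts as an invertible linear map on Taylor polynomials, sending $W_q$ to the new space and $f$ to $G_m$.
- Suppose that $G_m(c_m^0)=0$, so that $\nabla G_m(c_m^0)\ne0$. The polynomials with value zero and nonzero gradient at $c_m^0$, together with $a_1\in W_q$, span the whole space. Hence one such polynomial $f$ lies outside $W_q$. Both $f$ and $G_m$ can be completed to local coordinate systems, so $f\circ\psi=G_m$ for a local diffeomorphism $\psi$ that fixes $c_m^0$. Compose every $a_\ell$ and $\epsilon_\ell$ with $\psi$. This also acts as an invertible linear map, sending $W_q$ to the new space and $f$ to $G_m$.

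In both cases $G_m$ lies outside the new space, whose dimension is unchanged.

Finitely many generic conditions hold together generically, so all three parts of Theorem 1 apply. Since $\mathcal E$ is nondecreasing in each argument, Eq. (7) follows.

**Part (b).** In the channel model, the entries of $J_q(c^0)$ are the Taylor coefficients themselves. Since $MN_{q-1}\le d$, the matrix $J_{q-1}(c^0)$ is generically injective. Since $MN_q\ge d+1$ and $T_q[G](c^0)\ne0$, appending this row to $J_q(c^0)$ generically gives rank $d+1$. Then $J_q$ has constant rank $d$ near $c^0$, and its kernel at $c^0$ is not orthogonal to $T_q[G](c^0)$. Theorem 1 applies.

**Part (c).** The rank of $J_q(c)$ is bounded and lower semicontinuous, so it is locally constant on an open dense set. By Lemma 1 it is less than $MN_q$. Take $c^0$ in this set and a nonzero vector $b$ in the kernel.

Suppose that $b$ annihilated every polynomial observable with zero mean under $\rho^0$. It would then be a nonzero multiple of averaging over $\rho^0$. This is impossible, because $J_qb=0$ whereas $\langle S\rangle_{\rho^0}\ne0$. Hence Theorem 1(b) applies to some polynomial observable. ∎

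## Proofs of the corollaries

**Corollary 1.** Apply Theorem 1(a) to the indicator of motif $m$ and to its products with monomials in $t$. The raw and central moments of $\rho_m$ are smooth functions of these means, because $\pi_m\ge\pi_0$. This proves the first statement.

Since $J_{q-1}(c^0)$ is injective, a nonzero $b\in\ker J_q(c^0)$ has an entry $b_{m\alpha}\ne0$ with $|\alpha|=q$. Theorem 1(b) applies to the observable that equals $(t-c_m^0)^\alpha$ on motif $m$ and zero elsewhere. This proves the statement about order $q$.

Finally, two admissible ensembles with the same data both have means within $C(\sigma^q+\delta)$ of the same number $\hat g$. ∎

**Corollary 2.** Work within one motif, and append a constant channel to $S$. Because $k\ge2$, we can choose $n$ with $N_n>L(n+1)+1$. Then $J_n$ has a nonzero kernel everywhere.

Take $c^0$ in the interior of the given ball, at a point where the rank of $J_n$ is largest. The rank is constant nearby, so Eq. (S2) with $n$ in place of $q$ defines a smooth signed density $\omega$. It satisfies $\omega(S)=0$ and $\omega(1)=0$. It is nonzero for small $\sigma$, because $\omega((t-c^0)^\alpha)\to b_\alpha$ for $|\alpha|\le n$. Its normalized positive and negative parts are the required densities. ∎

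## Two lines and the three-level model

Changes of coordinates and multiplication by a positive function preserve $\dim W_2$. Put $x=\epsilon_1-e_1$, $y=\epsilon_2-e_2$ and $R=a_2/a_1$. After division by $a_1$, the space $W_2$ is spanned by

$$1,\quad x,\quad x^2,\quad R,\quad Ry,\quad Ry^2$$

modulo cubic terms. The last element is a nonzero multiple of $y^2$.

Modulo $1,x,x^2,y^2$, the two remaining elements are $R_y\,y+R_{xy}\,xy$ and $R\,y+R_x\,xy$, with coefficients evaluated at the centre. They are independent exactly when $RR_{xy}-R_xR_y\ne0$. By Lemma 1, this proves criterion (8).

The three-level Hamiltonian is

$$H=\begin{pmatrix}E_{\rm Ge}&v_s&v_p\\v_s&E_s&0\\v_p&0&E_p\end{pmatrix},\qquad E_s<E_p,\quad v_s,v_p>0,$$

with fixed diagonal entries. Its characteristic polynomial $X(E)=\det(E-H)$ satisfies

$$X(E_s)=v_s^2(E_p-E_s),\qquad X(E_p)=-v_p^2(E_p-E_s).$$

These signs imply $\epsilon_1<E_s<\epsilon_2<E_p<\epsilon_3$, so the eigenvalues are simple and depend smoothly on the couplings. The trace $\Sigma=\epsilon_1+\epsilon_2+\epsilon_3$ is fixed. The same two identities therefore express $v_s$ and $v_p$ smoothly through $\epsilon_1$ and $\epsilon_2$, and the two energies are valid coordinates.

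The Ge weights are the residues of $p(E)/X(E)$, where $p(E)=(E-E_s)(E-E_p)$. Consequently,

$$\frac{a_2}{a_1}=-\frac{p(\epsilon_2)}{p(\epsilon_1)}\cdot\frac{\Sigma-2\epsilon_1-\epsilon_2}{\Sigma-\epsilon_1-2\epsilon_2}.$$

The factors $p$ each depend on one energy only and drop out of the mixed derivative of the logarithm. The last fraction equals $(\epsilon_3-\epsilon_1)/(\epsilon_3-\epsilon_2)$, and differentiating its logarithm gives Eq. (9). ∎
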